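\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tens}{\otimes}
\newcommand{\proof}{{\noindent{\bfseries Proof:}\quad}}
\newcommand{\eproof}{\quad$\square$\medskip}

\begin{document}
\title{The Thom map and the assembly map\\ in noncommutative geometry}
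\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear action of a group $G$ on $\R^n$ gives a vector bundle of rank $n$ over
each noncommutative space $A\rtimes G$. Such a bundle usually has no invariant
metric, but it has a Thom construction, and Weyl quantisation gives a Thom map
in $K$-theory for the sum of the bundle and its dual. We show that if $G$ is any
closed subgroup of $GL_n(\R)$, and we take a number of copies of the bundle
depending only on $n$, then the image of the Thom map is exactly the image of
the Baum--Connes assembly map. Thus the Baum--Connes conjecture for $G$ with
given coefficients is equivalent to the surjectivity of a single Thom map with
the same coefficients. This includes $SL_n(\Z)$ with trivial coefficients. We
end with a spin bundle of rank four over a full crossed product, for which the
total space has zero $K$-theory and the base does not.
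\end{abstract}

\section{Introduction}
This paper is about the Thom isomorphism for noncommutative vector bundles of
higher rank. In \cite{BegBrz} Beggs and Brzezi\'nski carried out the Thom
construction for a line module with a Hermitian metric, and asked what happens
for $\R^n$ bundles. They pointed out that relations between the fibre
coordinates are needed, and suggested that these might come from a bimodule map
$\sigma$ on the tensor square of the bundle. The bundles over a crossed product
$A\rtimes G$ which are associated to a representation of $G$ on $\R^n$ do have
such a map, and so their total spaces are easy to define. What they may lack is
the metric. Since much of the use of the Thom construction in topology comes
from the Thom isomorphism, we should ask how much of the $K$-theory of the base
is then seen by the total space.

In Section~\ref{secbundle} we describe these bundles, and the Thom map for the
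sum of a bundle and its dual. Classically this sum has a complex structure, so
no question of orientation arises, and the map is the inverse of the usual Thom
isomorphism. Its definition, by Weyl quantisation, needs no metric.

Our main result is Theorem~\ref{main}. For every $n$ there is an $N$ so that,
for every closed subgroup $G\subset GL_n(\R)$ and every $G$-$C^*$-algebra $A$,
the image of the Thom map
\[
K_*\big(C_0(\R^{2nN},A)\rtimes G\big)\ \longrightarrow\ K_*(A\rtimes G)
\]
is the image of the Baum--Connes assembly map. This holds for both full and
reduced crossed products. As the coefficients are the same on both sides of the
statement, we may take $A=\C$. The Baum--Connes conjecture for a discrete
subgroup of $GL_n(\R)$ is then the same thing as the surjective half of Bott
periodicity for one of its linear actions.

The proof has an analytic part and a geometric part. In Section~\ref{secosc} we
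deform the oscillator representation through the holomorphic discrete series,
so that its lowest energy tends to infinity. In Section~\ref{seccone} this is
used to show that the Thom map vanishes on all classes pulled back from the cone
of positive tensors. Section~\ref{secfibre} shows how a nilpotence property
passes from the stabilisers of an algebraic action to the whole space. These are
combined in Section~\ref{secimage}, by an induction over the algebraic subgroups
of $GL_n(\R)$. The subgroups which are not reductive need an additional
argument, using an auxiliary circle action and an Euler class.
Section~\ref{secconnes} gives consequences for Connes' Thom isomorphism and for
twisted group algebras. Finally Section~\ref{secexample} contains an example for
which no Thom isomorphism of any kind can exist.

As for earlier work, equivariant Bott periodicity for compact groups is due to
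Atiyah \cite{AtiBott}. Connes' Thom isomorphism is in \cite{ConnesThom}, and its
description by a deformation is in \cite{ENN}. Kasparov \cite{KasCon,Kas} proved
equivariant versions on the part of $K$-theory cut out by his element $\gamma$.
The inclusion of the image of the assembly map in the image of the Thom map
should be credited to him, and our contribution is the reverse inclusion. The
absence of an invariant metric is a familiar problem in the theory of
foliations, where it is avoided by passing to the bundle of all metrics
\cite{ConnesTrans,HilSka}. The use of algebraic quotients and continuous fields
in Section~\ref{secfibre} follows the pattern of \cite{CEN}, and the
cancellation of an Euler class in Section~\ref{secimage} is borrowed from the
localisation theorem of Atiyah and Segal \cite{AtiSeg}.

We do not decide whether the Thom map for reduced crossed products is always
onto. The Baum--Connes conjecture without coefficients is known for almost
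connected groups \cite{CEN}, and a proof for cocompact lattices in reductive
groups has recently appeared \cite{MTY}, but $SL_3(\Z)$ is listed as open in
\cite{Val}. The number $N$ given by our proof is very large, and it would be
interesting to know its least value.

\section{Prerequisites}
Groups are locally compact and second countable, $G$-algebra means separable
$G$-$C^*$-algebra, and $\tens$ is the minimal tensor product. We write $\cK$ for
compact operators. Unless we say otherwise, $\rtimes$ is either the full or the
reduced crossed product, the same choice being made throughout. The ring
$R(G)=KK^G(\C,\C)$ acts naturally on $K_*(A\rtimes G)$.

\begin{propos}\label{gamma}{\rm\cite[\S 5]{Kas}}
An almost connected group $L$, with maximal compact subgroup $K$, has an
idempotent $\gamma_L\in R(L)$ with the following properties.

\noindent a)\quad Restriction from $\gamma_L\,KK^L(B,B')$ to $KK^K(B,B')$ is an
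isomorphism. In particular $\gamma_L\tens 1_B=0$ if $B$ is $K$-equivariantly
contractible.

\noindent b)\quad If $f:L'\to L$ is a homomorphism of almost connected groups
with amenable kernel and closed image, then $f^*\gamma_L=\gamma_{L'}$. In
particular $\gamma_L=1$ if $L$ is amenable.
\end{propos}

All our groups $G$ will be closed subgroups of an almost connected group $L$,
and $\gamma$ will denote the restriction of $\gamma_L$. Such groups are exact
\cite{KirWas}.

\begin{propos}\label{assembly}{\rm(Kasparov, Tu; see \cite{GJV})}
For such a group and every $G$-algebra $A$, the assembly map
$K^{\mathrm{top}}_*(G;A)\to K_*(A\rtimes G)$ is injective, and its image is
$\gamma\,K_*(A\rtimes G)$.
\end{propos}

The Baum--Connes conjecture for $G$ with coefficients $A$ therefore says that
$\gamma$ acts as the identity on $K_*(A\rtimes_r G)$. It will be convenient to
have a name for the complementary summand.

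\begin{defin}
For a $G$-algebra $A$ and a nuclear $G$-algebra $B$, set
\[
T^G_A(B)\ =\ (1-\gamma)\,K_*\big((A\tens B)\rtimes G\big)\ .
\]
\end{defin}

As a functor of $B$ this is invariant under equivariant homotopy and Morita
equivalence. It has six term exact sequences, and it commutes with increasing
unions of invariant ideals. For a closed subgroup $H\subset G$, Green's
imprimitivity theorem gives an isomorphism
\begin{equation}\label{green}
K_*\big((D\tens\Ind_H^G D')\rtimes G\big)\ \cong\
K_*\big((D\tens D')\rtimes H\big)\ .
\end{equation}
This is natural in the $G$-algebra $D$ and the $H$-algebra $D'$, and commutes
with the action of $R(G)$ \cite[\S 3]{Kas}.

\section{Vector bundles over a crossed product}\label{secbundle}
Let $U$ be a finite dimensional real representation of $G$. To compare with
\cite{BegBrz}, suppose for a moment that $G$ is discrete, that $A$ is unital,
and that $\mathcal{B}$ is the algebraic crossed product. Then
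$E=U^*\tens_\R\mathcal{B}$ is a $\mathcal{B}$-bimodule, with $G$ acting
diagonally on the left, and it is free of rank $\dim U$ on each side. The flip
on $U^*\tens U^*$ gives a bimodule map $\sigma$ on $E\tens_{\mathcal B}E$.
Symmetrising the tensor algebra of $E$ by $\sigma$ gives the crossed product by
$G$ of the $A$-valued polynomials on $U$. Accordingly, for any $G$ and $A$ we
take the algebra of functions vanishing at infinity on the total space to be
$C_0(U,A)\rtimes G$. Adjoining a unit gives the Thom algebra.

Now let $B$ be a $(U\rtimes G)$-algebra. Make $C([0,1],B)$ into another one, by
letting $u\in U$ act at the point $\hbar\in[0,1]$ as $\hbar u$ acts on $B$. We
get $G$-equivariant evaluation maps
\[
C_0(U^*,B)\ \stackrel{\ev_0}{\longleftarrow}\ C([0,1],B)\rtimes U\
\stackrel{\ev_1}{\longrightarrow}\ B\rtimes U\ .
\]
Rescaling $U$ identifies the kernel of $\ev_0$ with the contractible
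$G$-algebra $C_0((0,1],B\rtimes U)$. This gives the equivariant form of Connes'
Thom map,
\begin{equation}\label{connes}
\theta_B=\ev_{1*}\,\ev_{0*}^{-1}\ :\ K_*\big(C_0(U^*,B)\rtimes G\big)\to
K_*\big(B\rtimes(U\rtimes G)\big)\ .
\end{equation}
The next result is essentially in \cite[\S 6]{KasCon}.

\begin{propos}\label{gammapart}
If $G$ is a closed subgroup of $GL(U)$, then $\theta_B$ restricts to an
isomorphism between the images of $\gamma$.
\end{propos}
\proof On inducing $B$ and using (\ref{green}), we may suppose that $G=GL(U)$.
The kernel of $\ev_1$ is $D\rtimes U$, where $D=C_0([0,1),B)$. Now $D$ is
equivariantly contractible for the orthogonal group, which is a maximal compact
subgroup of $U\rtimes G$. By Proposition~\ref{gamma} we have
$\gamma_{U\rtimes G}\tens 1_D=0$, and $\gamma_{U\rtimes G}$ is the pull back of
$\gamma_G$. Taking the crossed product by $U$ (the partial descent of
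\cite{ChaEch}) gives $\gamma_G\tens 1_{D\rtimes U}=0$, and the six term sequence
finishes the proof.\eproof

The case we need is $B=A\tens C_0(U)$, with $U$ acting by translation. Write
$W(U)=U\oplus U^*$, with its standard symplectic form $\omega$, and set
$\cA_U=C([0,1],C_0(U))\rtimes U$. This algebra has a well known concrete
description \cite{ENN,Fol}. For a Schwartz function $f$ on $W(U)$, let
$\Op_\hbar(f)$ be the operator on $L^2(U)$ with Weyl symbol
$w\mapsto f(\sqrt\hbar\,w)$. Then $\cA_U$ is the $C^*$-subalgebra of
\[
C_0(W(U))\ \oplus\ C_b\big((0,1],\cK(L^2U)\big)
\]
generated by the pairs $(f,\Op_\hbar(f))$ and by $C_0((0,1],\cK(L^2U))$, the
latter being the kernel of $\ev_0$. The group $GL(U)$ acts on it through its
actions on $W(U)$ and $L^2(U)$, and $\cK(L^2U)$ is equivariantly Morita
equivalent to $\C$.

\begin{defin}
The \emph{Thom map} of the representation $U$ is
\[
\beta_U=\theta_{A\tens C_0(U)}\ :\
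K_*\big(C_0(W(U),A)\rtimes G\big)\to K_*(A\rtimes G)\ .
\]
\end{defin}

It is natural in $A$ and commutes with $R(G)$, so it gives maps from
$T^G_A(B\tens C_0(W(U)))$ to $T^G_A(B)$, which we also call $\beta_U$.

\begin{propos}\label{mult}
For two representations we have $\beta_{U\oplus U'}=\beta_U\,\beta_{U'}$, where
$\beta_{U'}$ is taken with coefficients $C_0(W(U),A)$.
\end{propos}
\proof Restriction to the diagonal of $[0,1]^2$ is an equivariant homomorphism
$\cA_U\tens\cA_{U'}\to\cA_{U\oplus U'}$. It shows that both sides are
$(\ev_1\tens\ev_1)_*\,(\ev_0\tens\ev_0)_*^{-1}$.\eproof

\section{Deforming the oscillator representation}\label{secosc}
In this section and the next we fix $U$, of dimension $u\ge1$, and an integer
$k>2u$. We write $W=W(U)$. The group $GL(U)\times O(k)$ acts on
$U^k=U\tens\R^k$, and $W(U^k)=W^k$.

Let $Q$ be the space of quadratic forms on $W$, and $Q^+$ the open cone of
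positive definite forms. Under the Poisson bracket $Q$ is the Lie algebra of
$Sp(W)$. Choose dual coordinates $x_j,\xi_j$ and set $q_j=(x_j^2+\xi_j^2)/2$. By
Williamson's theorem each element of $Q^+$ is conjugate under $Sp(W)$ to a
\emph{diagonal} one, meaning $\sum_j c_j\,q_j$ with all $c_j>0$.

For $q\in Q$, let $\pi_0(q)$ be the operator on $L^2(U^k)$ with Weyl symbol
$q(w_1)+\dots+q(w_k)$. These operators generate the oscillator representation
$\pi_0$ of the universal cover $\widetilde{Sp}(W)$, which commutes with $O(k)$.
On the preimage of $GL(U)$ it agrees, up to scalars, with the natural action on
$L^2(U^k)$. We need two classical results.

\begin{propos}\label{classical}
a)\quad {\rm\cite{KasVer}} The space $L^2(U^k)$ is a Hilbert sum of terms
$H(\tau)\tens F$. Here $F$ is an irreducible representation of $O(k)$, and
$H(\tau)$ is an irreducible lowest weight representation of
$\widetilde{Sp}(W)$. Its lowest $\widetilde U(u)$-type $\tau$ has highest weight
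$(m_1+k/2,\dots,m_u+k/2)$, for integers $m_1\ge\dots\ge m_u\ge0$.

\noindent b)\quad {\rm\cite{HC}} If all the entries of the highest weight of
$\tau$ are greater than $u$, then $H(\tau)$ exists and is in the holomorphic
discrete series. It consists of the $\tau$-valued holomorphic functions on the
Siegel disc $\{z=z^T\in M_u(\C):z\bar z<1\}$ which are square integrable for a
certain integrable matrix valued weight, and the polynomials are dense in it.
The group acts by fractional linear maps, with the factor of automorphy given by
$\tau$.
\end{propos}

As $k>2u$, part (b) applies to every $\tau$ in part (a), and also to
$\tau\tens\det^s$ for all real $s\ge0$. Replacing $\tau$ by $\tau\tens\det^s$
multiplies the weight by $\det(1-z\bar z)^s$, and multiplies the factor of
automorphy by the $s$th power of the scalar one. We make this replacement in
every summand, leaving $F$ alone, and call the resulting representation $\pi_s$.

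All the $\pi_s$ are on completions of the same space $\cP$, the algebraic direct
sum of the spaces of polynomials tensored with the $F$. On this space
\begin{equation}\label{shift}
\pi_s(q_j)\ =\ \pi_0(q_j)+s\ .
\end{equation}
We have $\cP=\bigoplus_{m\ge0}\cP_m$, where $\cP_m$ is the finite dimensional
eigenspace of the harmonic oscillator $\pi_0(\sum q_j)$ with eigenvalue
$m+uk/2$. The $\cP_m$ are orthogonal for all $s$, and the inner products depend
continuously on $s$ by dominated convergence.

\begin{defin}
Let $\cH$ be the Hilbert $C_0[0,\infty)$-module obtained by completing
$C_c[0,\infty)\tens\cP$, using the inner product of $\pi_s$ at the point $s$.
\end{defin}

\begin{propos}\label{module}
The $\pi_s$ give a strongly continuous unitary representation of
$\widetilde{Sp}(W)\times O(k)$ on $\cH$. Conjugation makes $\cK(\cH)$ into a
$(GL(U)\times O(k))$-algebra, which is equivariantly Morita equivalent to
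$C_0[0,\infty)$ with the trivial action.
\end{propos}
\proof For a polynomial $f$, the function $\pi_s(g)f$ is holomorphic near the
closed disc, so it is a uniform limit of polynomials. It depends continuously on
$(g,s)$ in the supremum norm. On each summand this norm dominates all the
Hilbert norms, which gives the first statement.

The kernel $\Z$ of $\widetilde{Sp}(W)\to Sp(W)$ has a generator acting in
$\pi_s$ by the scalar $\exp(2\pi i(k/2+s))$, so conjugation gives an action of
$Sp(W)$. On the Siegel half space, the scalar factor of automorphy $\det(cz+d)$
has $c=0$ for elements of $GL(U)$. Its argument is therefore independent of $z$,
and defines a continuous homomorphism $\ell$ from the preimage of $GL(U)$ to
$\R$. We choose its sign so that it takes the value $2\pi$ on the generator.
Then $\exp(-i(k/2+s)\ell(g))\,\pi_s(g)$ is a unitary representation of $GL(U)$
itself on $\cH$, and $\cH$ is the required equivalence bimodule.\eproof

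By (\ref{shift}) and Williamson's theorem, $\pi_s(q)$ is a positive self adjoint
operator for $q\in Q^+$. For $0<\hbar\le1$ set
\[
R_q\ =\ \big(1+\hbar\,\pi_s(q)\big)^{-1}\ .
\]

\begin{lemma}\label{resolvent}
Each $R_q$ is an element of $C_b((0,1],\cK(\cH))$. For $q,q'\in Q^+$ the
following hold, where $O(\hbar)$ is a bound on the norm which is uniform in $s$.

\noindent a)\quad If $q\le C\,q'$ with $C\ge1$, then $R_{q'}\le C\,R_q$.

\noindent b)\quad $[R_q,R_{q'}]=O(\hbar)$.

\noindent c)\quad $R_q\,R_{q'}=R_{q+q'}\,(R_q+R_{q'}-R_q\,R_{q'})+O(\hbar)$.
\end{lemma}
\proof If $q$ is diagonal then $R_q$ preserves each $\cP_m$, and its norm there
is at most $(1+\hbar\,(m+us)\min c_j)^{-1}$. This tends to zero as
$m+s\to\infty$, so $R_q\in\cK(\cH)$ for each $\hbar$. The general case follows
by conjugation, and continuity in $\hbar$ follows from the functional calculus.

For the estimates we work on the smooth vectors of an irreducible summand of
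$\pi_s$. They are a core for each $\pi_s(q)$, and they are preserved by $R_q$.
To see the last point, conjugate $q$ to diagonal form. Then $R_q$ is a
contraction preserving each $\widetilde U(u)$-isotypic subspace, and a vector is
smooth exactly when its isotypic components decrease rapidly.

Put $a=\hbar\,\pi_s(q)$ and $b=\hbar\,\pi_s(q')$. In (a) we have
$1+a\le C(1+b)$ as quadratic forms, and we take inverses. For any $p\in Q$ there
is a constant $C'$ with $C'q\pm p\in Q^+$. Then
$\pm\hbar\,\pi_s(p)\le C'a$, and so $\|R_q\,\hbar\,\pi_s(p)\,R_q\|\le C'$. As
$[a,b]=\pm i\,\hbar^2\,\pi_s(\{q,q'\})$, it follows that $R_q[a,b]R_q$, and
likewise $R_{q'}[a,b]R_{q'}$, is $O(\hbar)$. Now use the identities
\begin{eqnarray*}
[R_q,R_{q'}] &=& R_q\,R_{q'}\,[a,b]\,R_{q'}\,R_q\ ,\\
(1+a+b)\,R_q\,R_{q'} &=& R_q+R_{q'}-R_q\,R_{q'}+R_q\,[a,b]\,R_q\,R_{q'}\ .
\end{eqnarray*}
The first gives (b), and multiplying the second by $R_{q+q'}$ gives (c).\eproof

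\section{The cone of positive tensors}\label{seccone}
The dual of $Q$ is the space $S^2W$ of symmetric tensors. Let
$\cC=\cC(U)\subset S^2W$ be the closed cone of positive semidefinite tensors,
i.e.\ the linear functionals which are nonnegative on $Q^+$. There is a proper
map
\[
\mu:W^k\to\cC\ ,\qquad \mu(w_1,\dots,w_k)=\sum_i w_i\tens w_i\ ,
\]
which is $GL(U)$-equivariant and $O(k)$-invariant. Lemma~\ref{resolvent} will
allow us to quantise the functions on $\cC$ in all the $\pi_s$ at once.

\begin{defin}
Let $\cE$ be the $C^*$-subalgebra of $C_0(\cC)\oplus C_b((0,1],\cK(\cH))$
generated by the ideal $I=0\oplus C_0((0,1],\cK(\cH))$ and the elements
\[
r_q\ =\ \big(\,y\mapsto(1+y(q))^{-1}\ ,\ R_q\,\big)\ ,\qquad q\in Q^+\ .
\]
\end{defin}

By Lemma~\ref{resolvent}(a) the map $q\mapsto r_q$ is norm continuous. The group
$GL(U)$ permutes the $r_q$ and $O(k)$ fixes them, so $\cE$ is a
$(GL(U)\times O(k))$-algebra.

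\begin{lemma}\label{symbol}
Projection to the first summand gives an isomorphism $\cE/I\cong C_0(\cC)$.
\end{lemma}
\proof The projection is onto by the Stone--Weierstrass theorem, and $\cE/I$ is
commutative by Lemma~\ref{resolvent}(b). We must show that each character $\chi$
of $\cE/I$ is evaluation at a point of $\cC$. The first components of the $r_q$
satisfy the relations of Lemma~\ref{resolvent} exactly, so these relations hold
in $\cE/I$. By (a), all the numbers $\chi(r_q)$ are in $(0,1]$. Set
$y(q)=\chi(r_q)^{-1}-1$. Then (c) says that $y(q+q')=y(q)+y(q')$. As $y$ is also
continuous and nonnegative on $Q^+$, it extends to an element of $\cC$, and
$\chi$ agrees with evaluation at $y$ on the generators.\eproof

\begin{lemma}\label{mehler}
Applying $\mu^*$ to the first summand, and evaluation at $s=0$ to the second,
gives an equivariant homomorphism $\cE\to\cA_{U^k}$.
\end{lemma}
\proof We only have to check that the image of $r_q$ is in $\cA_{U^k}$. By the
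symplectic covariance of the Weyl calculus we may take $q=\sum c_j\,q_j$.
Mehler's formula \cite{Fol} gives $\exp(-\hbar\,\pi_0(q))=\Op_\hbar(f_\hbar)$,
where
\[
f_\hbar(w_1,\dots,w_k)\ =\ \prod_{i,j}\,
\frac{\exp\big(-\tfrac2\hbar\tanh(\hbar c_j/2)\,q_j(w_i)\big)}
{\cosh(\hbar c_j/2)}\ .
\]
As $\hbar\to0$ this tends to $f=\exp(-\sum_i q(w_i))$ in the Schwartz topology,
so $\|\Op_\hbar(f_\hbar-f)\|\to0$. Hence $(f,\exp(-\hbar\,\pi_0(q)))$ is in
$\cA_{U^k}$. Now apply the function $t\mapsto(1-\log t)^{-1}$, which is
continuous on $[0,1]$ and vanishes at $0$.\eproof

\begin{propos}\label{vanish}
Suppose that $G$ acts on $U^k$ through a homomorphism to $GL(U)\times O(k)$,
where $k>2\dim U>0$. Then for every $G$-algebra $A$ the following composition is
zero:
\[
K_*\big(C_0(\cC,A)\rtimes G\big)\ \stackrel{\mu^*}{\longrightarrow}\
K_*\big(C_0(W^k,A)\rtimes G\big)\ \stackrel{\beta_{U^k}}{\longrightarrow}\
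K_*(A\rtimes G)\ .
\]
\end{propos}
\proof The ideal $I$ is equivariantly contractible, so by Lemma~\ref{symbol} the
first group is $K_*((A\tens\cE)\rtimes G)$. By Lemma~\ref{mehler} the
composition is then induced by the homomorphism $\cE\to\cK(L^2U^k)$ which
evaluates at $\hbar=1$ and $s=0$. Evaluating first at $\hbar=1$ factors this
through $\cK(\cH)$. But $C_0[0,\infty)$ is contractible, so
$K_*((A\tens\cK(\cH))\rtimes G)=0$ by Proposition~\ref{module}.\eproof

\section{Algebras fibred over a representation}\label{secfibre}
Now fix $V=\R^n$, and write $X^r=C_0(W(V)^r)$. By an algebraic subgroup
$H\subset GL(V)$ we mean the group of real points of an algebraic subgroup
defined over $\R$. Its identity component $H^0$ has finite index.

\begin{defin}
A nuclear $H$-algebra $B$ is called \emph{$r$-negligible} if the map
$\beta_{V^r}:T^H_A(B\tens X^r)\to T^H_A(B)$ is zero for every $H$-algebra $A$.
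\end{defin}

On replacing $A$ by $A\tens X^m$, we see that $\beta_{V^r}$ is then also zero
from $T^H_A(B\tens X^{m+r})$ to $T^H_A(B\tens X^m)$. We shall use
Proposition~\ref{mult} without comment. Our aim is to show that $\C$ is
$r$-negligible for some $r$.

\begin{lemma}\label{extension}
If an invariant ideal $J\subset B$ is $r$-negligible and $B/J$ is
$r'$-negligible, then $B$ is $(r+r')$-negligible.
\end{lemma}
\proof For $x\in T^H_A(B\tens X^{r+r'})$, the element $\beta_{V^{r'}}(x)$
vanishes over $B/J$. So it comes from $T^H_A(J\tens X^r)$, and is killed by
$\beta_{V^r}$.\eproof

\begin{lemma}\label{field}
Suppose that $B$ is a $C_0(\R)$-algebra, with $H$ acting trivially on $\R$, and
that every fibre $B_t$ is $r$-negligible. Then $B$ is $2r$-negligible.
\end{lemma}
\proof Regard $B$ as fibred over $[-\infty,\infty]$, with zero fibres at the
ends. Take $x\in T^H_A(B\tens X^{2r})$ and put $y=\beta_{V^r}(x)$. Then $y$
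vanishes on every fibre. By exactness and continuity, $y$ vanishes on a closed
neighbourhood of each point. We can therefore divide $[-\infty,\infty]$ at
finitely many points $t_i$, so that $y$ vanishes on each of the resulting closed
intervals. The Mayer--Vietoris sequence for the union of the even intervals and
the union of the odd ones shows that $y$ is the boundary of an element of
$\bigoplus_i T^H_A(B_{t_i}\tens X^r)$. This element is killed by $\beta_{V^r}$,
and hence so is $y$.\eproof

\begin{propos}\label{strata}
Let $E$ be an algebraic representation of $H$ of dimension at most $D$, and let
$S\subset E$ be an invariant locally closed subset. Suppose that $\C$ is
$r$-negligible for the stabiliser of each point of $S$. Then every nuclear
$H$-equivariant $C_0(S)$-algebra $B$ is $(D+1)\,2^D\,r$-negligible.
\end{propos}
\proof The restriction of $B$ to the orbit of $x\in S$ is $\Ind_{H_x}^H B_x$. By
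(\ref{green}) we have
\[
T^H_A(\Ind_{H_x}^HB_x\tens X^m)\ \cong\ T^{H_x}_{A\tens B_x}(X^m)\ ,
\]
compatibly with the Thom maps, so this restriction is $r$-negligible.

Rosenlicht's theorem \cite{Ros} says that a variety with an action of an
algebraic group has a dense invariant open subset with a geometric quotient,
defined over the same field. We may shrink the quotient to be affine, and follow
it by a finite map to an affine space. Repeating this on the complement, whose
dimension is smaller, filters $E$ by invariant Zariski closed subsets with at
most $D+1$ strata. Each stratum has an invariant continuous map to $\R^D$, for
which each fibre is the set of real points of finitely many disjoint complex
orbits, all closed in the stratum. The real points of a complex orbit form
finitely many $H$-orbits, each of them relatively open and closed
\cite[Proposition 2.3]{BHC}.

Thus the restriction of $B$ to a fibre is a finite direct sum of restrictions to
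orbits, and is $r$-negligible. Applying Lemma~\ref{field} to one coordinate of
$\R^D$ at a time, the restriction to a stratum is $2^Dr$-negligible. Finally use
Lemma~\ref{extension}.\eproof

\section{The image of the Thom map}\label{secimage}
We shall prove the following statement by induction on $d$.

\begin{propos}\label{nilpotent}
For each $d\ge0$ there is a number $N_d$, depending only on $d$ and $n$, so that
$\C$ is $N_d$-negligible for every algebraic subgroup $H\subset GL(V)$ of
dimension at most $d$.
\end{propos}

The proof needs some preparation. Suppose first that $H$ has bounded image on
every composition factor of $V$. Then it is a closed subgroup of a group of
block triangular matrices with orthogonal diagonal blocks. It is therefore
amenable, so $\gamma=1$ and $T^H_A=0$. In particular this deals with $d=0$. Until
the end of the proof we assume the statement for $d-1$, and consider only those
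$H$ of dimension $d$ which have an unbounded composition factor.

To avoid keeping count of constants we use the following device. A \emph{tower}
is a sequence of abelian groups $M_0\leftarrow M_1\leftarrow\cdots$. Consider
families of towers, indexed by the isomorphism classes of pairs $(H,A)$. Call a
family \emph{null} if there is a single $r$ so that all $r$-fold compositions in
all its towers are zero. Null families are closed under subobjects, quotients
and extensions, so there is a quotient abelian category $\mathfrak Q$. A map of
families is zero in $\mathfrak Q$ exactly when its image is null.

Given a nuclear $H$-algebra $B$ for each $H$, let $\bT(B)$ be the family of
towers $M_m=T^H_A(B\tens X^m)$, with the maps $\beta_V$. It is null if all the
$B$ are $r$-negligible for one $r$. If the circle group $\TT$ also acts on $B$,
commuting with $H$, we set
\[
\bT^\TT(B)\ =\ \bT(B\rtimes\TT)\ .
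\]
This is the same construction for the group $H\times\TT$, with $\TT$ acting
trivially on $A$ and on $X^m$, so $R(H\times\TT)$ acts on it.

Put $k=2n+2$, and let $\TT\subset O(k)$ be the scalars on $\R^k=\C^{n+1}$. For a
representation $U$ of $H$, let $W(U)_b\subset W(U)$ be the invariant subspace of
vectors with bounded orbit. The group $H$ preserves an inner product on it. Let
$\cC(U)_b$ be the set of positive tensors whose range lies in $W(U)_b$.

\begin{lemma}\label{localise}
For each $H$, take an algebraic representation $U$ of dimension at most $n$ and
a nuclear $(H\times\TT)$-algebra $B$. Then the restriction maps
\[
C_0(W(U)^k,B)\to C_0(W(U)_b^k,B)\ ,\qquad C_0(\cC(U),B)\to C_0(\cC(U)_b,B)
\]
give isomorphisms in $\mathfrak Q$, both for $\bT$ and for $\bT^\TT$.
\end{lemma}
\proof Put $S=\cC(U)\setminus\cC(U)_b$. A positive tensor fixed by $H^0$ gives
an $H^0$-invariant inner product on its range, so it is in $\cC(U)_b$. Hence the
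stabilisers of points of $S$ have dimension less than $d$. The range of
$\mu(w_1,\dots,w_k)$ is the span of the $w_i$, so
$\mu^{-1}(S)=W(U)^k\setminus W(U)_b^k$. Thus the kernels of both restriction maps
are $C_0(S)$-algebras. As $\mu$ is $\TT$-invariant, so are their crossed products
by $\TT$. Now apply Proposition~\ref{strata}, with $E=S^2W(U)$, $D=n(2n+1)$ and
$r=N_{d-1}$.\eproof

For $U$ as in Lemma~\ref{localise} there are two maps
\[
e_U\ ,\ b_U\ :\ \bT^\TT\big(C_0(W(U)^k)\big)\to\bT^\TT(\C)\ ,
\]
where $e_U$ is evaluation at the origin, and $b_U$ is the Thom map $\beta_{U^k}$
for the group $H\times\TT$.

\begin{lemma}\label{euler}
In $\mathfrak Q$ there is an isomorphism
$t_U:\bT^\TT(\C)\to\bT^\TT(C_0(W(U)^k))$, commuting with $R(H\times\TT)$, so that
$e_U\,t_U$ is multiplication by an element $\lambda_U\in R(H\times\TT)$. This
multiplication is a monomorphism on $\bT^\TT(\C)$, and so $e_U$ is a
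monomorphism. Also the forgetful map
$\bT^\TT(C_0(W(U)^k))\to\bT(C_0(W(U)^k))$ is an epimorphism.
\end{lemma}
\proof By Lemma~\ref{localise} we may replace $W(U)^k$ by
$Y=W(U)_b\tens\C^{n+1}$. This is a unitary representation of $H$, on which $\TT$
acts by scalars. Equivariant Bott periodicity for the unitary group of $Y$
\cite{AtiBott,Kas} gives an invertible element of $KK^{H\times\TT}(\C,C_0(Y))$,
and this defines $t_U$. Its restriction to the origin is the Euler class
\[
\lambda_U\ =\ \sum_i(-1)^i\,[\Lambda^iY]\,z^i\ ,
\]
where $[\Lambda^iY]\in R(H)$ and $z$ is the basic character of $\TT$. Each group
in $\bT^\TT(\C)$ consists of the Laurent polynomials in $z$ with coefficients in
the corresponding group of $\bT(\C)$. Since $\lambda_U$ is a polynomial with
constant term $1$, looking at the term of lowest degree shows that
multiplication by $\lambda_U$ is injective.

For any $B$, the forgetful map is given by the inclusion $B\to B\tens C(\TT)$
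followed by (\ref{green}), so it commutes with equivariant $KK$-classes. For
$B=\C$ it sets $z=1$, and is onto. By Bott periodicity it is onto for
$B=C_0(Y)$.\eproof

Let $V_0$ be the direct sum of the composition factors of $V$ as a
representation of $H$.

\begin{lemma}\label{split}
In $\mathfrak Q$ we have $b_{V_0}=0$.
\end{lemma}
\proof Write $V_0=U\oplus U'$, where $U$ is irreducible and unbounded. Then
$U^*$ is also irreducible and unbounded, so $W(U)_b=0$ and $\cC(U)_b=\{0\}$. Put
$B=C_0(W(U')^k)$. By Lemma~\ref{localise}, evaluation at the origin identifies
both sides of
\[
\mu^*\ :\ \bT^\TT\big(C_0(\cC(U),B)\big)\to\bT^\TT\big(C_0(W(U)^k,B)\big)
\]
with $\bT^\TT(B)$, so $\mu^*$ is an isomorphism in $\mathfrak Q$.
Proposition~\ref{vanish} for the group $H\times\TT$ gives
$\beta_{U^k}\,\mu^*=0$. Hence $\beta_{U^k}$ is zero on the right hand side, and
so is $b_{V_0}=\beta_{U'^k}\,\beta_{U^k}$.\eproof

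If $H$ is not reductive then $V$ need not be isomorphic to $V_0$, and their
bounded parts may have different dimensions. However there is a comparison map
in one direction.

\begin{lemma}\label{compare}
There is a map $c:\bT^\TT(C_0(W(V_0)^k))\to\bT^\TT(C_0(W(V)^k))$, commuting with
$R(H\times\TT)$, so that $e_V\,c=e_{V_0}$ and $b_V\,c=b_{V_0}$.
\end{lemma}
\proof Write $H$ in block triangular form, using a composition series. There are
block scalar matrices $\delta_t$, whose entries are powers of $t$, so that
$\rho_t(h)=\delta_t\,h\,\delta_t^{-1}$ tends to the block diagonal part
$\rho_0(h)$ of $h$ as $t\to0$. Then $\rho_1$ is $V$ and $\rho_0$ is $V_0$.

For a nuclear $(GL(V)\times\TT)$-algebra $B$, let $H$ act on $C([0,1],B)$ by
$\rho_t$ at the point $t$. Using $\delta_t$, the kernel of evaluation at $0$ is
isomorphic to $C_0((0,1],B)$ with a constant action, which is contractible. So
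evaluation at $1$, composed with the inverse of evaluation at $0$, gives a map
$c_B:\bT^\TT(\rho_0^*B)\to\bT^\TT(\rho_1^*B)$ which is natural in $B$. For $B=\C$
it is the identity. It also corresponds to the identity for $B=\cK(L^2V^k)$,
because $C([0,1],L^2V^k)$ is an equivariant equivalence bimodule between
$C([0,1],B)$ and $C[0,1]$. Take $c=c_B$ for $B=C_0(W(V)^k)$. The two equations
follow from naturality for evaluation at the origin, and for the maps $\ev_0$
and $\ev_1$ on $\cA_{V^k}$.\eproof

\noindent{\bf Proof of Proposition~\ref{nilpotent}:}\quad We calculate in
$\mathfrak Q$. By Lemmas~\ref{euler} and \ref{compare},
\[
e_V\,(c\,t_{V_0}\,\lambda_V)\ =\ \lambda_{V_0}\,\lambda_V\ =\
e_V\,(t_V\,\lambda_{V_0})\ .
\]
As $e_V$ is a monomorphism, $c\,t_{V_0}\,\lambda_V=t_V\,\lambda_{V_0}$. Applying
$b_V$ and using Lemma~\ref{split},
\[
\lambda_{V_0}\,b_V\,t_V\ =\ b_V\,t_V\,\lambda_{V_0}\ =\
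b_{V_0}\,t_{V_0}\,\lambda_V\ =\ 0\ .
\]
Since $\lambda_{V_0}$ is a monomorphism on $\bT^\TT(\C)$ and $t_V$ is an
isomorphism, we get $b_V=0$. The forgetful map commutes with the Thom map, so by
the last part of Lemma~\ref{euler} the map $\beta_{V^k}:\bT(X^k)\to\bT(\C)$ is
zero in $\mathfrak Q$.

This means that its image is null. In other words there is one $r$ so that, for
all the pairs $(H,A)$, the composition
\[
T^H_A(X^k\tens X^r)\ \stackrel{\beta_{V^k}}{\longrightarrow}\ T^H_A(X^r)\
\stackrel{\beta_{V^r}}{\longrightarrow}\ T^H_A(\C)
\]
is zero. This composition is $\beta_{V^{k+r}}$, so we may take $N_d$ to be the
larger of $k+r$ and $N_{d-1}$.\eproof

\begin{theorem}\label{main}
For every $n$ there is a number $N(n)$ with the following property. Let $G$ be a
closed subgroup of $GL(V)$, where $V=\R^n$, let $A$ be a $G$-algebra, and let
$N\ge N(n)$. Then:

\noindent a)\quad For both the full and the reduced crossed product, the image
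of the Thom map
\[
\beta_{V^N}\ :\ K_*\big(C_0((V\oplus V^*)^N,A)\rtimes G\big)\to K_*(A\rtimes G)
\]
is equal to the image of the assembly map
$K_*^{\mathrm{top}}(G;A)\to K_*(A\rtimes G)$. Its kernel is the image of
$1-\gamma$.

\noindent b)\quad The Baum--Connes conjecture holds for $G$ with coefficients
$A$ if and only if this Thom map is onto for the reduced crossed product.
\end{theorem}
\proof Let $N(n)$ be the larger of the numbers $N_{n^2}$ given by
Proposition~\ref{nilpotent} for the two crossed products. Apply that proposition
to $H=GL(V)$ and the coefficients $\Ind_G^HA$. By (\ref{green}), $\beta_{V^N}$
for the group $G$ is zero on the image of $1-\gamma$. The diagonal embedding of
$GL(V)$ in $GL(V^N)$ is closed, and preserves $\gamma$ by
Proposition~\ref{gamma}(b). So by Proposition~\ref{gammapart}, $\beta_{V^N}$ maps
the image of $\gamma$ isomorphically onto $\gamma\,K_*(A\rtimes G)$. Now use
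Proposition~\ref{assembly}.\eproof

\section{Connes' Thom isomorphism and cocycles}\label{secconnes}
If we allow the coefficients to vary, then one copy of $V$ is enough.

\begin{cor}
For a closed subgroup $G\subset GL(V)$, for example a discrete one, the
following are equivalent:

\noindent a)\quad The Baum--Connes conjecture holds for $G$ with all
coefficients.

\noindent b)\quad For reduced crossed products, Connes' Thom map $\theta_B$ in
(\ref{connes}) is an isomorphism for every $(V\rtimes G)$-algebra $B$.

\noindent c)\quad For reduced crossed products, $\beta_V$ is onto for every
$G$-algebra $A$.
\end{cor}
\proof ($a\Rightarrow b$) is Proposition~\ref{gammapart}, and ($b\Rightarrow c$)
is the definition of $\beta_V$. For ($c\Rightarrow a$), Proposition~\ref{mult}
shows that every $\beta_{V^N}$ is onto, and we apply Theorem~\ref{main}.\eproof

In \cite{ELPW} the Baum--Connes conjecture with coefficients is used to show
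that a homotopy of 2-cocycles does not change the $K$-theory of a reduced
twisted group algebra. More precisely, the evaluation maps on the algebra of the
whole homotopy induce isomorphisms. Theorem~\ref{main} gives an implication in
the other direction, in which no coefficients appear.

\begin{cor}
Let $G\subset GL(V)$ be closed, let $N\ge N(n)$, and put $W=W(V^N)$. Consider
the homotopy of cocycles on the group $W\rtimes G$ given by
\[
\Omega_\hbar\big((w,g),(w',g')\big)\ =\
\exp\big(\tfrac{i\hbar}2\,\omega(w,g\,w')\big)\ ,\qquad 0\le\hbar\le1\ .
\]
The Baum--Connes conjecture without coefficients holds for $G$ if and only if
evaluation at $\hbar=1$ maps $K_*(C^*_r(W\rtimes G,\Omega))$ onto
$K_*(C^*_r(W\rtimes G,\Omega_1))$.
\end{cor}
\proof The symplectic Fourier transform identifies $\cA_{V^N}$ equivariantly
with the twisted group algebra of $W$ for the homotopy $\Omega$. Thus the
evaluation map is the reduced crossed product of $\ev_1$ by $G$. In $K$-theory
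this has the same image as $\beta_{V^N}$ for $A=\C$.\eproof

For full crossed products the Thom map certainly can fail to be onto.

\begin{cor}\label{kazhdan}
Suppose that the closed subgroup $G\subset GL(V)$ is not compact and has
property (T), and let $p\in C^*(G)$ be its Kazhdan projection. For $N\ge N(n)$,
no nonzero multiple of $[p]\in K_0(C^*(G))$ is in the image of $\beta_{V^N}$.
\end{cor}
\proof The trivial representation shows that $[p]$ has infinite order. By
Proposition~\ref{assembly} the map $K_*(C^*(G))\to K_*(C^*_r(G))$ is injective
on the image of $\gamma$. It kills $[p]$, so $\gamma\,[p]=0$. Now use
Theorem~\ref{main}.\eproof

\section{An example in rank four}\label{secexample}
One might suspect that Corollary~\ref{kazhdan} only shows that we have chosen
the wrong map. The following example shows that the groups themselves can
differ. All crossed products in this section are full.

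\begin{example}\rm
Let $\Gamma$ be the preimage of $SL_3(\Z)$ in the double cover of $SL_3(\R)$. It
has property (T), and its $\gamma$ is the pull back of that of $GL_3(\R)$. Let
$G=\Gamma\times\Z$ act on $U=\R^3\oplus\R$, where $\Gamma$ acts on the first
summand and the generator of $\Z$ acts as $-1$ on both. This action lifts to the
double cover of $GL_4^+(\R)$, so we have a spin bundle of rank four. Let $P$ be
the cone of positive semidefinite tensors in $S^2\R^3$, and put
$A=C_0(P)\tens M_{2^\infty}$. Here $\Gamma$ acts on $P$, and all the other
actions on $A$ are trivial. We claim that
\[
K_*(A\rtimes G)\neq0\ ,\qquad K_*\big(C_0(U,A)\rtimes G\big)=0\ .
\]

Adding larger and larger multiples of the identity matrix contracts $C_0(P)$
equivariantly for $O(3)$. By Proposition~\ref{gamma}(a), $\gamma$ acts as zero on
$K_*(C_0(P,B)\rtimes\Gamma)$ for every $B$.

Next, $\R^3\setminus\{0\}$ is one orbit of $GL_3(\R)$, and $P\setminus\{0\}$ is
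the union of three. Each stabiliser is either compact or contained in a proper
parabolic subgroup. We have $\gamma=1$ for $GL_2(\R)$ \cite{HigKas}, so by
Proposition~\ref{gamma}(b) we have $\gamma=1$ for these stabilisers. By
induction from the stabiliser, $\gamma$ is the identity on the algebra of
functions on each of these orbits. The six term sequence now shows that
evaluation at the origin gives isomorphisms
\[
K_*\big(C_0(P\times\R^3)\rtimes\Gamma\big)\ \cong\
K_*\big(C_0(P)\rtimes\Gamma\big)\ \cong\ (1-\gamma)\,K_*(C^*(\Gamma))\ .
\]
Call this group $M$. As in Corollary~\ref{kazhdan}, the Kazhdan projection gives
an element of infinite order in $M$. Since
$A\rtimes G=(A\rtimes\Gamma)\tens C(\TT)$, the group $K_*(A\rtimes G)$ contains
$M[1/2]$, and is not zero.

The map $-1$ on $\R^3$ commutes with evaluation at the origin. It therefore acts
as the identity on $M$, although it reverses orientation. The map $-1$ on the
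remaining copy of $\R$ acts as $-1$, as usual. So the generator of $\Z$ acts as
$-1$ on $K_*(C_0(U,A)\rtimes\Gamma)$, which is $M[1/2]$ with its degree shifted.
Multiplication by $2$ is invertible on this group, and the Pimsner--Voiculescu
sequence gives $K_*(C_0(U,A)\rtimes G)=0$.
\end{example}

\end{document}
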